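\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}

\title{Differential Constraints of a Hydrodynamic Hierarchy:\\ One Flow Implies All}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a dispersive differential constraint which is compatible with the
first flow of the Mart\'{\i}nez Alonso--Shabat hierarchy is compatible with all
of its flows. The number of components and the order of the constraint are
arbitrary. We find the possible dispersion laws and, when every linear wave is
dispersive, the complete list of constraints.
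\end{abstract}

\section{Introduction}

The subject of this paper is the reduction problem for the hierarchy
\begin{equation}\label{hier}
\partial_nG=\langle A_n,G\rangle,\qquad A_n=(\lambda^nG)_+,\qquad
G=1+\frac{g_1}{\lambda}+\frac{g_2}{\lambda^2}+\cdots,
\end{equation}
called \emph{universal} in \cite{MAS1} and \emph{normalized} in \cite{MAS2}.
Here $\partial_n=\partial/\partial t_n$, $\partial_0=\partial=\partial/\partial x$
and $\langle U,V\rangle=UV_x-U_xV$. The subscripts $+$ and $-$ denote the
polynomial part of a series in $\lambda$ and the remainder. Put
\[
H=\frac1G=1+\sum_{n\ge1}\frac{h_n}{\lambda^n},\qquad
p=\log G=\sum_{n\ge1}\frac{p_n}{\lambda^n},\qquad u=g_1=p_1,\qquad t=t_1 .
\]
The first flow is then given by either of the hydrodynamic chains
\begin{equation}\label{chain}
h_{n,t}=(h_{n+1}+uh_n)_x,\qquad p_{n,t}=p_{n+1,x}+up_{n,x},\qquad n\ge1 .
\end{equation}

We close the chain by a differential constraint
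\begin{equation}\label{con}
p_{N+1}=B(p_1,\dots,p_N,\;p_{1,x},\dots,p_{N,x},\;p_{1,xx},\dots),
\end{equation}
which could equally be written in the variables $g_n$ or $h_n$. The function $B$
has any finite order. It is holomorphic near a \emph{constant state}, that is, a
point at which all the $x$-derivatives vanish. We call the constraint
\emph{dispersive} if the linearization of $B$ at that state contains at least one
$x$-derivative.

Under \eqref{con} the first $N$ equations of the chain become an evolution
system. The constraint is \emph{compatible with the first flow} if there are
functions $B_1=B,B_2,\dots$ of the same kind which satisfy, by virtue of this
system,
\begin{equation}\label{Bj}
B_{j,t}=B_{j+1,x}+uB_{j,x},\qquad j\ge1 .
\end{equation}
Equivalently, all the $h_n$ computed recursively from \eqref{chain} are local
conserved densities. The constraint is \emph{compatible with the hierarchy} if
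the relations $p_{N+j}=B_j$ are preserved by every $\partial_n$.

Mart\'{\i}nez Alonso and Shabat \cite{MAS1,MAS2} found constraints compatible
with the hierarchy by solving sufficient conditions for an ansatz of order at
most two in $G$. These give the coupled KdV systems of Antonowicz and Fordy
\cite{AF} (see also \cite{BKM}) and systems of Burgers type \cite{HSS}.
Pavlov \cite{P2} added rational potentials with movable poles, and pointed out
that a theory of dispersive reductions, comparable to that of hydrodynamic
reductions \cite{P1,MAS3}, was lacking. We know of two results in the converse
direction. In \cite{MAS2} the first flow is used to determine the one-component
constraints of first order, in the Schwarzian form of the hierarchy. Ferapontov,
Novikov and Roustemoglou \cite{FNR} studied formal one- and two-component
reductions of the related Mikhalev system, where two commuting flows are
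assumed from the outset.

Two simple cases show where the difficulty lies. The constraint
$g_2=u^2+\partial^{2m+1}u$ makes $h_1$, $h_2$ and $h_3$ conserved for every $m$,
although we shall see that it is compatible only for $m=0$. Thus the first
conditions \eqref{Bj} do not bound the order. Next, the relation $u_{xx}=0$ is
preserved by the KdV reduction $u_t=u_{xxx}+3uu_x$ and is destroyed by
$\partial_2$. Thus the commutativity of the flows does not transfer
compatibility from one flow to another.

We prove the following for every dispersive constraint \eqref{con} which is
compatible with the first flow.
\begin{itemize}
\item[(i)] \emph{It is compatible with the whole hierarchy} (Theorem~\ref{main}).
This is the main result.
\item[(ii)] Its linear waves $e^{\xi(x+\Lambda t)}$ obey a dispersion law
\[
h(\Lambda)\bigl(W(\Lambda)-b(\Lambda)\xi^s\bigr)=0,\qquad s\in\{1,2\},
\]
with polynomials $h$, $W$ and $b$ (Theorem~\ref{disp}).
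\item[(iii)] If no wave has a velocity independent of $\xi$, so that $h=1$, the
dispersion law determines the constraint. Up to a constant factor in $G$ it is
\begin{equation}\label{list}
\bigl(WH+b\,p_x\bigr)_-=0\quad(s=1),\qquad
\bigl(WH^2+b\,(2p_{xx}+p_x^2)\bigr)_-=0\quad(s=2),
\end{equation}
where $W=W(\lambda)$ and $b=b(\lambda)$ (Theorem~\ref{class}).
\end{itemize}
The constraints \eqref{list} belong to the families found in \cite{MAS1}. What is
new in (iii) is that there are no others, although no symmetry, Lax pair,
homogeneity or bound on the order is assumed.

We use the symbolic method of Gelfand and Dickey \cite{GD}, as developed for
classification in \cite{SW,MNW}. The study of conservation laws on resonant
sets of waves goes back to Zakharov and Schulman \cite{ZS}. The additional
observation here is that solving \eqref{Bj} requires infinitely many divisions
by $\partial$. This forces a resonance whenever a symmetry of the chain fails to
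be tangent to the constraint.

Section 2 shows that certain nonlocal symmetries of the chain are always tangent
to the constraint, and deduces the dispersion law. Section 3 derives a rational
potential from these symmetries, proves (i) and (iii), and ends with examples.

\section{Symmetries and dispersion laws}

Fix a dispersive constraint compatible with the first flow. Multiplication of
$G$ by a constant series $1+c_1/\lambda+\cdots$ replaces $\partial_n$ by
$\partial_n+c_1\partial_{n-1}+\dots+c_n\partial_0$, so it affects neither notion
of compatibility. We use it to make $G=1$ at the constant state, which we now
call the \emph{origin}. Let $\A$ be the ring of germs at the origin of
holomorphic functions of finitely many variables $\partial^kp_i$, $i\le N$, and
let $K$ be its field of fractions. The kernel of $\partial$ in $K$ is $\C$. We
write $f^{(n)}$ for the part of degree $n$ of the Taylor series of $f$.

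If $B^{(1)}=\sum_{i=1}^N\beta_i(\partial)p_i$, the \emph{dispersion polynomial} is
\[
P(\xi,\Lambda)=\Lambda^N-\sum_{i=1}^N\beta_i(\xi)\Lambda^{i-1}.
\]
By hypothesis it depends on $\xi$. It may have multiple factors. Put
\[
R_n=\C[\xi_1,\Lambda_1,\dots,\xi_n,\Lambda_n]\big/
\bigl(P(\xi_1,\Lambda_1),\dots,P(\xi_n,\Lambda_n)\bigr).
\]
This ring is free of finite rank over $\C[\xi_1,\dots,\xi_n]$. The \emph{symbol}
of $f^{(n)}$ is the coefficient of $\varepsilon_1\cdots\varepsilon_n$ after the
substitution $\partial^kp_i=\sum_a\varepsilon_a\xi_a^k\Lambda_a^{i-1}$. It lies
in $R_n$ and determines $f^{(n)}$. On symbols, $\partial$ multiplies by
$\sum\xi_a$ and the linear part of $\partial_t$ multiplies by
$\sum\xi_a\Lambda_a$. By \eqref{Bj} the symbol of $p^{(1)}(\lambda)$ is
$1/(\lambda-\Lambda)$.

Put $F_j=p_{N+j}-B_j$, and let $\ell_j$ be the Fr\'echet derivative of $B_j$ with
respect to $p_N$. The chain and the reduced system give values of $p_{N,t}$ which
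differ by $F_{1,x}$. Hence, along the unconstrained chain,
$F_{j,t}=F_{j+1,x}+uF_{j,x}-\ell_jF_{1,x}$. If $\delta p$ solves the chain
linearized on the constraint, the variations $\sigma_j=\delta F_j$ therefore
satisfy
\begin{equation}\label{normal}
\sigma_{j,t}=\sigma_{j+1,x}+u\sigma_{j,x}-\ell_j\sigma_{1,x},\qquad j\ge1 .
\end{equation}
Our variations come from the solutions of
\begin{equation}\label{lax}
\varphi_t=(\mu+u)\varphi_x-u_x\varphi ,
\end{equation}
one of which is $G(\mu)$. The next lemma is a form of the known generating
equation for the flows \cite{AS,P2}.

\begin{lemma}\label{gen}
There are operators $L_j(\mu)\in\A[\mu][\partial]$ such that
$\sigma_j=L_j(\mu)\varphi$ solves \eqref{normal} whenever $\varphi$ solves
\eqref{lax}. At the origin $L_1=P(\partial,\mu)\partial$, and on the constraint
\begin{equation}\label{flows}
L_j(\mu)G(\mu)=\sum_{n\ge0}\mu^{-n-1}\partial_nF_j .
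\end{equation}
\end{lemma}

\begin{proof}
Set $\delta p(\lambda)=(\varphi_x-\varphi p_x(\lambda))/(\lambda-\mu)$, that is,
\begin{equation}\label{delta}
\delta p_1=\varphi_x,\qquad \delta p_{m+1}=\mu\,\delta p_m-p_{m,x}\varphi ,
\end{equation}
and define $L_j\varphi=\delta F_j$. The value of $L_1$ at the origin is read off
from \eqref{delta}. With $T=\partial_t-(\lambda+u)\partial$ the chain is
$Tp=-u_x$. From $T\varphi=(\mu-\lambda)\varphi_x-u_x\varphi$ and
$[T,\partial]=u_x\partial$ we get
\[
T(\varphi_x-\varphi p_x)=(\mu-\lambda)(\varphi_{xx}-\varphi_xp_x).
\]
Thus $T\delta p=\delta u\,p_x-\delta u_x$, which is the linearized chain.

From $\partial_np=A_np_x-A_{n,x}$ and $A_{n+1}=\lambda A_n+g_{n+1}$ we have
$\partial_np_1=g_{n+1,x}$ and
$\partial_{n+1}p_m=\partial_np_{m+1}+g_{n+1}p_{m,x}$. So the series
$\sum_n\mu^{-n-1}\partial_np_m$ satisfy \eqref{delta} with $\varphi=G(\mu)$. This
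gives \eqref{flows}.
\end{proof}

Let $\ell_j^0(\partial)$ be the value of $\ell_j$ at the origin. If $\partial$ and
$\partial_t$ act on the lowest terms of a solution of \eqref{normal} as
multiplication by $X$ and $\Theta$, those terms satisfy
\begin{equation}\label{rec}
\sigma_{j+1}=\frac{\Theta}{X}\,\sigma_j+\ell_j^0(X)\,\sigma_1 .
\end{equation}
In particular they all vanish if the first one does.

\begin{lemma}\label{div}
Let $E$ be a field of rational functions, $X$ a nonconstant linear function of
the variables, and $O\subset E$ the ring of functions with no pole along $X=0$.
Let $R$ be a finite-dimensional commutative $E$-algebra, and let
$\Theta,\sigma_j\in R$ satisfy \eqref{rec}. Suppose that the coordinates of the
$\sigma_j$ in a basis of $R$ have poles of bounded order along $X=0$.

If $\sigma_1\ne0$ in a local factor of $R$, then $\Theta/X$ is integral over $O$
in the residue field of that factor. Hence $\Theta$ vanishes at every place of
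this field over $X=0$.
\end{lemma}

\begin{proof}
By induction $\sigma_{j+1}=\pi_j(\Theta/X)\sigma_1$, where $\pi_j$ is a monic
polynomial of degree $j$ over $O$. So the elements $(\Theta/X)^j\sigma_1$ span the
same $O$-module as the $\sigma_j$. This module is finitely generated, since the
poles are bounded and $O$ is Noetherian. Therefore $\pi(\Theta/X)\sigma_1=0$ for
some monic $\pi$ over $O$. In a local factor where $\sigma_1\neq0$, the element
$\pi(\Theta/X)$ is not a unit, so its residue is zero.
\end{proof}

Let $\F$ be the algebraic closure of $\C(\mu)$ in the field of Puiseux series in
$1/\mu$. By a \emph{root} we mean an element $k\in\F$ with $P(k,\mu)=0$. Roots
exist because $P$ depends on $\xi$. Since $P$ is monic in $\Lambda$, each root is
transcendental over $\C$, and $\mu$ is integral over $\C[k]$.

Introduce a potential $y$ by $y_x=H(\mu)$, $y_t=(\mu+u)H(\mu)$. For any constant
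$\kappa$ the function $G(\mu)e^{\kappa y}$ solves \eqref{lax}. The expressions
\[
S_j(\kappa)=e^{-\kappa y}L_j(\mu)\bigl(G(\mu)e^{\kappa y}\bigr)
\]
do not contain $y$, and are polynomials in $\kappa$ over $\A((1/\mu))$. At the
origin $S_1(\kappa)=\kappa P(\kappa,\mu)$. Hence, by \eqref{rec}, all the
$S_j(k)$ vanish at the origin when $k$ is a root.

We check that Lemma~\ref{div} applies to their symbols. Call a series in $1/\mu$,
homogeneous of degree $n$, \emph{rational} if its symbol becomes polynomial in
$\mu$ after multiplication by a nonzero element of $\C[\mu,\xi_1,\dots,\xi_n]$.
Products of rational series are rational. So are their images under each
homogeneous part of $\partial_t$, which acts on the coordinates of a symbol by
replacing a variable $\xi_a$ with a sum of variables and multiplying by
polynomials. By \eqref{lax}, the symbol of $G^{(n)}(\mu)$ multiplied by
$\sum\xi_a(\Lambda_a-\mu)$ is obtained by these operations from terms of lower
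degree. That factor divides its norm, which is a nonzero polynomial in $\mu$ and
the $\xi_a$. By induction all the $G^{(n)}$, and hence all the $H^{(n)}$, are
rational.

Now $S_j^{(n)}(k)$ is a sum of terms with polynomial coefficients, each
containing at most $n$ of these series. Its symbol therefore lies in the algebra
\[
\widetilde R_n=R_n\otimes_{\C[\xi_1,\dots,\xi_n]}\F(\xi_1,\dots,\xi_n)
\]
and has a denominator \emph{independent of $j$}. If the $S_j(k)$ have no terms of
degree less than $n$, these symbols satisfy \eqref{rec} with
\begin{equation}\label{XT}
X=k+\sum_{a=1}^n\xi_a,\qquad \Theta=k\mu+\sum_{a=1}^n\xi_a\Lambda_a .
\end{equation}

The term of degree one can be written down. Take a linear wave
$p_i=\Lambda^{i-1}\varepsilon$, where $P(\xi,\Lambda)=0$,
$\varepsilon_x=\xi\varepsilon$, $\varepsilon_t=\xi\Lambda\varepsilon$ and
$\varepsilon^2=0$. Equation \eqref{lax}, with parameter $\nu$ in place of $\mu$,
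has the solution
\begin{equation}\label{wave}
e^{\kappa(x+\nu t)}\Bigl(1+\frac{\kappa-\xi}{\xi(\Lambda-\nu)}\,\varepsilon\Bigr).
\end{equation}
The operator $L_1(\nu)$ maps it to
$e^{\kappa(x+\nu t)}\bigl(\kappa P(\kappa,\nu)+\Gamma\varepsilon\bigr)$, where
\begin{equation}\label{Gamma}
\Gamma(\kappa,\nu;\xi,\Lambda)=l(\kappa,\nu;\xi,\Lambda)+
\frac{(\kappa^2-\xi^2)\,P(\kappa+\xi,\nu)}{\xi(\Lambda-\nu)}
\end{equation}
and the polynomial $l$ is the contribution of $L_1^{(1)}$. On this wave $Ge^{ky}$
is \eqref{wave} with $\kappa=k$, $\nu=\mu$. So the symbol of $S_1^{(1)}(k)$ is
$\Gamma(k,\mu;\xi,\Lambda)$.

\begin{lemma}\label{one}
For every root $k$ we have $\Gamma(k,\mu;\xi,\Lambda)=0$ in $\widetilde R_1$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma\ne0$ in the local factor belonging to an irreducible factor
$P_1$ of $P$, of multiplicity $d$. By Lemma~\ref{div}, every zero of
$P_1(-k,\Lambda)$ equals $\mu$. These zeros are simple because $k$ is
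transcendental. Hence
\[
P_1=\Lambda-w(\xi),\qquad \mu=w(-k),
\]
with a nonconstant polynomial $w$. This resonance does occur, for instance for
KdV. To get a contradiction we add a second wave.

Work in $R=\C(k,\xi_1,\xi_2)[\eta]/(\eta^d)$, and let a bar denote reduction
modulo $\eta$. Put $\omega(\xi)=\xi w(\xi)$ and
\[
\Lambda_1=w(\xi_1)+\eta,\qquad \Lambda_2=w(\xi_2),\qquad
\kappa_a=k+\xi_a,\qquad \nu_a=\frac{k\mu+\xi_a\Lambda_a}{\kappa_a}.
\]
Define $X$ and $\Theta$ by \eqref{XT} with $n=2$. The function
\[
\bar\nu_a=\frac{\omega(\xi_a)-\omega(-k)}{\xi_a+k}
\]
is a polynomial, and on $\kappa_a=0$ it equals the nonconstant function
$\omega'(\xi_a)$. So $\kappa_a$ and $\bar\nu_a$ are algebraically independent, and
$P(\kappa_a,\nu_a)$ is a unit of $R$. The functions $\xi_1+\xi_2$ and
$\omega(\xi_1)+\omega(\xi_2)$ are also independent, as their Jacobian is nonzero.

Let $\varepsilon_1,\varepsilon_2$ be waves as above, with parameters
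$(\xi_a,\Lambda_a)$. The reduced system has a solution
\[
p_i=\Lambda_1^{i-1}\varepsilon_1+\Lambda_2^{i-1}\varepsilon_2
+v_i\varepsilon_1\varepsilon_2,\qquad i\le N,
\]
with $v_i$ independent of $k$. Indeed, the linear system for the $v_i$ has
determinant
\[
(\xi_1+\xi_2)^N\,
P\Bigl(\xi_1+\xi_2,\frac{\xi_1\Lambda_1+\xi_2\Lambda_2}{\xi_1+\xi_2}\Bigr),
\]
which is a unit. On this background \eqref{lax} has a solution
\[
\varphi=e^{k(x+\mu t)}(1+f_1\varepsilon_1+f_2\varepsilon_2
+f_{12}\varepsilon_1\varepsilon_2),
\]
whose construction requires division only by the units $\xi_a(\Lambda_a-\mu)$ and
$\Theta-\mu X$. By \eqref{wave}, the same equation with parameter $\nu_a$ has the
solution
\[
\varphi_a=e^{k(x+\mu t)}\varepsilon_a
\Bigl(1+\frac{\kappa_a-\xi_{a'}}{\xi_{a'}(\Lambda_{a'}-\nu_a)}\,
\varepsilon_{a'}\Bigr),\qquad \{a,a'\}=\{1,2\}.
\]
Consider the following solution of \eqref{normal}:
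\[
\sigma_j=L_j(\mu)\varphi-\sum_{a=1}^2\alpha_aL_j(\nu_a)\varphi_a,\qquad
\alpha_a=\frac{\Gamma(k,\mu;\xi_a,\Lambda_a)}{\kappa_aP(\kappa_a,\nu_a)} .
\]
By assumption $\alpha_1\ne0$. The choice of the $\alpha_a$ leaves only a term in
$\varepsilon_1\varepsilon_2$ in $\sigma_1$, and by \eqref{rec} the same holds for
every $\sigma_j$. The coefficients of these terms satisfy \eqref{rec}. Their poles
along $X=0$ have bounded order, since the $\nu_a$ have no pole there and the other
fractions enter to bounded powers. But on $X=0$
\[
\bar\Theta=\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_1+\xi_2)\not\equiv0 .
\]
By Lemma~\ref{div}, $\sigma_1=0$. Thus the coefficient $c$ of
$e^{k(x+\mu t)}\varepsilon_1\varepsilon_2$ in $L_1(\mu)\varphi$ is
\begin{equation}\label{c}
c=\alpha_1\Gamma(\kappa_1,\nu_1;\xi_2,\Lambda_2)
+\alpha_2\Gamma(\kappa_2,\nu_2;\xi_1,\Lambda_1).
\end{equation}

We now find a pole in \eqref{c} which cannot cancel. Let $\Delta$ be an
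irreducible component of the surface $\bar\nu_1=w(\xi_2)$ in the space of
$(k,\xi_1,\xi_2)$. The polynomial $\bar\nu_1-w(\xi_2)$ has constant leading
coefficient in each variable. So any two of the variables are independent on
$\Delta$, and a nonzero function of two of them has neither a zero nor a pole
along $\Delta$. In particular $v_i$, $f_a$, $\nu_a$ and $\alpha_a$ have no pole
there.

Moreover $\kappa_1$ and $\bar\nu_1=w(\xi_2)$ remain independent on $\Delta$, and
hence so do $\kappa_1$ and $\xi_2$. Therefore
\begin{equation}\label{num}
(\kappa_1^2-\xi_2^2)\,P(\kappa_1+\xi_2,\bar\nu_1)\not\equiv0\quad\text{on }\Delta .
\end{equation}
In particular $X=\kappa_1+\xi_2\not\equiv0$. On $\Delta$ we have
$\bar\Theta=Xw(\xi_2)$, so that
\[
\bar\Theta-\mu X=X\bigl(w(\xi_2)-w(-k)\bigr)\not\equiv0,\qquad
\kappa_2(\bar\Lambda_1-\bar\nu_2)=X\bigl(w(\xi_1)-w(\xi_2)\bigr)\not\equiv0 .
\]
Hence neither $c$ nor the last term of \eqref{c} has a pole along $\Delta$. The
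remaining term has the denominator $\Lambda_2-\nu_1$. By \eqref{Gamma} and
\eqref{num} it has a pole along $\Delta$, in the coefficient of the lowest power
of $\eta$ present in $\alpha_1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{tang}
For every root $k$ and every $j$,
\[
L_j(\mu)\bigl(G(\mu)e^{ky}\bigr)=0 .
\]
That is, the nonlocal symmetry \eqref{delta} with $\varphi=Ge^{ky}$ is tangent to
the constraint.
\end{theorem}

\begin{proof}
Otherwise let $n$ be the lowest degree occurring in the $S_j(k)$. Then
$S_1^{(n)}(k)\ne0$ by \eqref{rec}, and $n\ge2$ by Lemma~\ref{one}.
Lemma~\ref{div} gives branches $\Lambda_a(\xi_a)$ of the curve $P=0$ such that
\[
\sum_{a=1}^n\xi_a\Lambda_a(\xi_a)=-k\mu\qquad\text{when}\qquad
\sum_{a=1}^n\xi_a=-k .
\]
Since $k$ is transcendental, this is an identity in $n$ independent variables
$\xi_a$, in which $\mu$ is an algebraic function of $k$. Applying
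$\partial^2/\partial\xi_1\partial\xi_2$ we get $d^2(k\mu)/dk^2=0$, so
$\mu=c_0+c_1/k$ with constant $c_0,c_1$. As $\mu$ is integral over $\C[k]$, we
have $c_1=0$. Then $\mu$ is constant, which is absurd.
\end{proof}

\begin{theorem}\label{disp}
The dispersion polynomial has the form
\[
P(\xi,\Lambda)=h(\Lambda)\bigl(W(\Lambda)-b(\Lambda)\xi^s\bigr),\qquad s\in\{1,2\},
\]
where $h$ and $W$ are monic, $b\neq0$ is coprime to $W$, and $\deg b<\deg W$.
\end{theorem}

\begin{proof}
By Lemma~\ref{one} and \eqref{Gamma},
$\xi(\Lambda-\mu)\,l+(k^2-\xi^2)P(k+\xi,\mu)$ is divisible by $P(\xi,\Lambda)$ in
$\F[\xi,\Lambda]$. Setting $\Lambda=\mu$ we find that
\begin{equation}\label{add}
P(\xi,\mu)\quad\text{divides}\quad(k^2-\xi^2)\,P(k+\xi,\mu)\quad\text{in }\F[\xi].
\end{equation}
So if $k$ and $k'\ne\pm k$ are roots, $k+k'$ is a root. Order the rational span of
the roots compatibly with addition, and recall that $0$ is not a root. There
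cannot be two positive roots, because the sum of the two largest would be a
larger one. Likewise there cannot be two negative roots. If there are two roots
they are opposite, since otherwise their sum would be a third.

The set of roots is therefore $\{k\}$ or $\{k,-k\}$. If $k$ were a multiple root,
\eqref{add} would make $2k$ a root, so the roots are simple. Hence $P(\xi,\mu)$ is
proportional over $\C(\mu)$ to $\xi^s-k^s$. Write $k^s=W/b$ in lowest terms with
$W$ monic. The statement follows from Gauss's lemma and the form of $P$.
\end{proof}

\begin{remark}
Condition \eqref{add} says that the vector fields $\partial_y$ and
$e^{ky}\partial_y$ span a Lie algebra. The two values of $s$ correspond to the
affine and projective algebras in Lie's classification of vector fields on a
line.
\end{remark}

\section{Reductions of the hierarchy}

Put $a=W/b$. We first recover the two kinds of equations for $G$ which are the
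starting point of \cite{MAS2}.

\begin{theorem}\label{pot}
There is a rational function $U\in K(\mu)$ such that $G=G(\mu)$ satisfies
\begin{equation}\label{eqG}
G_x+a=UG\quad(s=1),\qquad 2GG_{xx}-G_x^2+a=4UG^2\quad(s=2).
\end{equation}
Moreover $L_j=Q_jM$ with $Q_j\in K(\mu)[\partial]$, where
\[
M=\partial-U\quad(s=1),\qquad M=\partial^3-4U\partial-2U_x\quad(s=2).
\]
\end{theorem}

\begin{proof}
The operators in $K(\mu)[\partial]$ which annihilate $Ge^{ky}$ for all roots $k$
form a proper left ideal. By Theorem~\ref{tang} it contains the $L_j$, and
$L_1\ne0$. Let $M$ be its monic generator and $m$ the order of $M$. Write
\[
G^{m-1}\circ M\circ G=\sum_{i=0}^mc_i(G\partial)^i,\qquad
c_i\in K((1/\mu)),\quad c_m=1 .
\]
The operator $T=\partial_t-(\mu+u)\partial$ commutes with $G\partial$ and
annihilates $e^{ky}$, and $TG=-u_xG$. Taking the commutator with $T$ gives
\[
\sum_{i<m}(Tc_i)(G\partial)^i=G^{m-1}\circ M'\circ G,\qquad
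M'=\bigl(T-(m-1)u_x\bigr)M-M(T+u_x).
\]
Thus $M'$ lies in the same left ideal and has order less than $m$. So $M'=0$ and
$Tc_i=0$. The leading coefficient in $\mu$ of a series annihilated by $T$ is
annihilated by $\partial$, so it is constant. By induction $c_i\in\C((1/\mu))$.

The polynomial $\chi(\kappa)=\sum c_i\kappa^i$ satisfies
$M(Ge^{\kappa y})=\chi(\kappa)G^{1-m}e^{\kappa y}$. Hence it vanishes at the roots
and divides $S_1(\kappa)$. Since it has constant coefficients, it also divides the
value $\kappa P(\kappa,\mu)$ of $S_1(\kappa)$ at the origin. By
Theorem~\ref{disp},
\[
\chi=\kappa^s-a\qquad\text{or}\qquad\chi=\kappa(\kappa^s-a).
\]

For $s=1$ these give $M=\partial-U$ and $M=\partial\circ(\partial-U)$, with
$U=p_x+aH$. In both cases $U\in K(\mu)$, and then $M=\partial-U$ by minimality.

For $s=2$ the first possibility gives $M=\partial\circ(\partial-p_x)-aH^2$, so
$p_x(\mu)$ would be rational. The Hankel determinants
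$\det(p_{i+j-1,x})_{i,j\le n}$ would then vanish for large $n$. But the part of
degree $n$ of this determinant has the symbol
$\xi_1\cdots\xi_n\prod_{i<j}(\Lambda_i-\Lambda_j)^2$. This is nonzero in $R_n$,
because $\Lambda$ takes infinitely many values on the curve $P=0$. So the second
possibility holds. It gives $M=\partial^3-4U\partial-2U_x$ with
$4U=2p_{xx}+p_x^2+aH^2$. The two formulas for $U$ are \eqref{eqG}.
\end{proof}

For $s=2$ we have $\chi(0)=0$, so $MG=0$. For $s=1$ we have $MG=-a$ instead, and
we need information on the poles of $U$. They lie in the algebraic closure
$\overline K$, to which $\partial$ and $\partial_t$ extend.

\begin{lemma}\label{res}
Let $s=1$. Then $U$ has no simple pole $r$ whose residue is $-jr_x$ with $j$ a
positive integer.
\end{lemma}

\begin{proof}
The ring $\A$ is factorial, and the expansion of $U(\lambda)=p_x+aH$ at infinity
has coefficients in $\A$. For the absolute value attached to any prime of $\A$,
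this expansion converges for $|\lambda|>1$, so all the poles satisfy $|r|\le1$.
Hence (Fatou's lemma) $U=V/D$ in lowest terms, with $V,D\in\A[\lambda]$ and $D$
monic. From $U_t=((\lambda+u)U)_x-u_{xx}$, every pole satisfies
\begin{equation}\label{r}
r_t=(r+u)r_x .
\end{equation}

\emph{Choice of the origin.} The identity $U=p_x+aH$ expresses every $p_n$ as a
differential polynomial in the coefficients of $V$ and $D$. So the constraint is
defined, compatible and dispersive at all nearby constant states. The property
to be excluded is the identical vanishing of the resultant of $D$ and $V-jD_x$.
We may therefore move the origin.

Let a subscript $0$ denote restriction to constant states. Choose the origin so
that the zeros of $V_0D_0$ are holomorphic functions near it, distinct functions
take distinct values there, and the nonconstant ones have nonzero differential.
Normalize $G$ again. Then $a$ becomes the value of $U$ at the new origin, and we
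again write $a=W/b$ in lowest terms.

Let $\gamma_i$ be the nonconstant zeros and poles of $U_0$. Then
\[
G_0=\frac{a}{U_0}=C(\lambda)\prod_i(\lambda-\gamma_i)^{n_i},\qquad
u=\mathrm{const}-\sum_in_i\gamma_i ,
\]
where $C$ has constant coefficients, and $n_i\ge1$ exactly for the poles of $U_0$.
Give $\partial^kp_i$ the \emph{weight} $k$. The derivation $\partial_t$ raises
weight by at least one. Let $\partial_\tau$ be the part which raises it by exactly
one. Taking residues in the part of weight one of $p_t=(\lambda+u)p_x-u_x$ we get
\begin{equation}\label{hyd}
\gamma_{i,\tau}=(\gamma_i+u)\gamma_{i,x}.
\end{equation}
So the $d\gamma_i$ are left eigenvectors, with distinct eigenvalues, of the matrix
of the hydrodynamic system $\partial_\tau$. They are therefore independent. As
$p_1,\dots,p_N$ are functions of the $\gamma_i$, the latter form a system of
coordinates. At the origin $P(0,\Lambda)=\prod_i(\Lambda-\gamma_i)$, and this
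polynomial has simple zeros.

The symbol of $U^{(1)}$ is $(\xi-a(\lambda))/(\lambda-\Lambda)$. Since $U=V/D$,
its poles in $\lambda$ lie in a fixed finite set. So $\xi=a(\Lambda)$ at
infinitely many points of the curve $P=0$, and $W-b\xi$ divides $P$. Because
$P(0,\Lambda)$ has simple zeros, we conclude that at the origin
\begin{equation}\label{pos}
\Lambda-\gamma_i\ \text{divides}\ P\quad\Longrightarrow\quad
W(\gamma_i)\ne0\quad\Longrightarrow\quad n_i\ge1 .
\end{equation}

\emph{Position of the poles.} Let $r_1,\dots,r_d$ be the distinct poles of $U$
which take a given value $c_*$ at the origin. By Hensel's lemma their symmetric
functions belong to $\A$. On constant states they all reduce to the same zero $c$
of $D_0$. If $c$ is constant, it differs from every $\gamma_i$.

If $c$ is not constant, consider $q_m=\sum_\alpha(r_\alpha-c_*)^m$. By \eqref{r}
the symbols $\hat q_m$ of their linear parts satisfy
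\[
(\Lambda-c_*)\,\hat q_m=\frac{m}{m+1}\,\hat q_{m+1}.
\]
Here $\hat q_1\neq0$ because $c$ has nonzero differential, and $\hat q_{d+1}=0$ by
Newton's identities. So $\Lambda-c_*$ is a zero divisor in $R_1$, and it divides
$P$. By \eqref{pos}, $c=\gamma_i$ for some $i$ with $n_i\ge1$.

\emph{The poles do not split.} Let $\rho=c$ if $c$ is constant, and let $\rho$ be
the mean of the $r_\alpha$ otherwise. We claim that every $r_\alpha$ equals
$\rho$. The sums $e_m=\sum_\alpha(r_\alpha-\rho)^m$, $m\geq1$, vanish on constant
states. By \eqref{r},
\begin{equation}\label{em}
e_{m,t}=(\rho+u)e_{m,x}+m\rho_xe_m+\frac{m}{m+1}\,e_{m+1,x}-m\zeta e_{m-1},
\end{equation}
where $\zeta=\rho_t-(\rho+u)\rho_x$ equals $0$ in the first case and $e_{2,x}/(2d)$
in the second.

Suppose that some $e_m$ is nonzero. Write $\operatorname{wt}$ for the lowest
weight, and put $\theta=\min_{1\le m\le d}\operatorname{wt}(e_m)/m>0$. Newton's
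identities give $\operatorname{wt}(e_m)\ge m\theta$ for all $m$. Take $m$ for
which the minimum is attained, and let $f$ be the part of $e_m$ of lowest weight.
The last two terms of \eqref{em} have weight greater than $m\theta+1$. Hence
\begin{equation}\label{Z}
Zf=m\,c_xf,\qquad Z=\partial_\tau-(c+u)\partial .
\end{equation}

The function $f$ is a polynomial of positive weight in the derivatives of the
$\gamma_i$. Let $f_*$ be its part of lowest degree in these derivatives. By
\eqref{hyd} and \eqref{Z},
\[
\sum_{i}\sum_{k\ge1}(\gamma_i-c)\,(\partial^{k+1}\gamma_i)\,
\frac{\partial f_*}{\partial(\partial^k\gamma_i)}=0 .
\]
Looking at the highest derivative of each $\gamma_i$, we see that $f_*$ contains
no derivative of any $\gamma_i\ne c$. This is impossible if $c$ is constant.

If $c=\gamma_i$, set the other coordinates equal to generic constants. Then $f$
remains nonzero, $c+u=(1-n_i)c+\mathrm{const}$, and
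\[
Zc=0,\qquad Z(\partial^kc)=(1-n_i)\bigl(\partial^k(cc_x)-c\,\partial^{k+1}c\bigr),
\qquad k\ge1 .
\]
The last bracket is a positive multiple of $c_x\partial^kc$ plus products of
derivatives of order less than $k$. Order monomials lexicographically, starting
from the highest derivative. Comparison of the leading monomials in \eqref{Z}
gives $(1-n_i)m'=m$ with $m'>0$. This contradicts $n_i\ge1$ and proves the claim.

Thus each pole $r$ is of one of two kinds. Either it is constant, and then
$r_x=0$ while the residue at a simple pole is nonzero. Or it is the only pole
which reduces to a certain pole of $U_0$. In that case, if $r$ is simple, its
residue is nonzero on constant states, where $r_x$ vanishes.
\end{proof}

\begin{theorem}\label{main}
A dispersive constraint \eqref{con} which is compatible with the first flow is
compatible with the hierarchy \eqref{hier}.
\end{theorem}

\begin{proof}
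By \eqref{flows} we must show that $L_jG=0$ for all $j$. For $s=2$ this follows
from $L_j=Q_jM$ and $MG=0$.

For $s=1$ we have $L_jG=-a\,Q_j(1)$. The rational function $Q_j(1)\in K(\mu)$
vanishes at infinity, because $L_jG=O(1/\mu)$ and $\deg W>\deg b$. Since $Q_j$ is
the quotient of $L_j$ by $\partial-U$, and $L_j$ is polynomial in $\mu$, the poles
of $Q_j(1)$ are among those of $U$.

Let $r$ be a pole of $U$, put $z=\mu-r$, and write $U=U_*z^{-m}+\cdots$ with
$U_*\ne0$. We look for a solution
\[
f=\sum_{i\ge m}f_iz^i\in\overline K[[z]]\qquad\text{of}\qquad(\partial-U)f=1 .
\]
As $z_x=-r_x$, this is a triangular system for the $f_i$. The coefficient of $f_i$
in the equation which determines it is $-U_*$ if $m\ge2$, and $-(U_*+ir_x)$ if
$m=1$. By Lemma~\ref{res} it is never zero, so $f$ exists. Then $Q_j(1)=L_jf$ has
no pole at $r$. Having no poles and vanishing at infinity, $Q_j(1)$ is zero.
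\end{proof}

When $h=1$ the constraints can be listed.

\begin{theorem}\label{class}
Let $W$ be monic of degree $N$, let $b\ne0$ be coprime to $W$ with $\deg b<N$, and
let $s\in\{1,2\}$. There is exactly one constraint \eqref{con}, normalized by
$G=1$ at the origin, which is compatible with the first flow and has
$P=W-b\xi^s$. It is given by \eqref{list}.
\end{theorem}

\begin{proof}
Existence is known \cite{MAS1}, and we recall the argument. Let $Y$ be the series
whose negative part appears in \eqref{list}. Its coefficient at $\lambda^{-j}$ is
$-sp_{N+j}$ plus a differential polynomial in $p_1,\dots,p_{N+j-1}$. So $Y_-=0$
has the form $p_{N+j}=B_j$, and linearization gives $P=W-b\xi^s$. By \eqref{hier},
\begin{equation}\label{Y}
\partial_nY=A_nY_x+sA_{n,x}Y-sb\,\partial^{s+1}A_n ,
\end{equation}
so every flow preserves $Y_-=0$.

For uniqueness, let $B_j$ and $\widetilde B_j$ define two different such
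constraints. Let $n$ be the lowest degree occurring in the differences
$B_j-\widetilde B_j$, so that $n\ge2$. Subtracting the two sets of equations
\eqref{Bj}, we find that the symbols $\sigma_j\in R_n$ of the terms of degree $n$
satisfy \eqref{rec}, with $X=\sum\xi_a$ and $\Theta=\sum\xi_a\Lambda_a$. In
particular $\sigma_1\ne0$.

If $n\ge3$, Lemma~\ref{div} gives branches with $\sum\xi_a\Lambda_a(\xi_a)=0$ on
$\sum\xi_a=0$. Eliminate $\xi_n$ and apply
$\partial^2/\partial\xi_1\partial\xi_2$. As in Theorem~\ref{tang}, it follows that
$\Lambda_n$ is constant. But $P$ has no factor independent of $\xi$.

If $n=2$, then by \eqref{delta} the two polynomials $l$ in \eqref{Gamma} differ
by $\pm\kappa\,\sigma_1(\kappa,\nu;\xi,\Lambda)$. By Lemma~\ref{one},
$\sigma_1(k,\mu;\xi,\Lambda)=0$ for every root $k$. The roots are simple and $P$
is primitive as a polynomial in $\xi$, so $\sigma_1=0$ in $R_2$. Both cases are
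contradictory.
\end{proof}

\begin{example}
For $N=1$ we necessarily have $h=1$. Hence, whatever its order, a dispersive
constraint compatible with the first flow is one of
\[
g_2=u^2+b\,u_x+c_1u+c_0,\qquad g_2=\tfrac32u^2+b\,u_{xx}+c_1u+c_0,
\]
with constants $b\ne0$, $c_0$, $c_1$. The equation $u_t=g_{2,x}$ is the Burgers or
the KdV equation.
\end{example}

\begin{example}
Let $N=2$, $h=1$ and $b=b_1\lambda+b_0$. After a Galilean transformation
$Y=\lambda^2-su\lambda+v$. By \eqref{Y}, the only reduced systems are
\begin{align*}
u_t&=b_1u_{xx}+2uu_x-v_x,& v_t&=(uv)_x-b_0u_{xx}&&(s=1),\\
u_t&=b_1u_{xxx}+3uu_x-\tfrac12v_x,& v_t&=uv_x+2u_xv-2b_0u_{xxx}&&(s=2).
\end{align*}
For $b_1=0$ these are the energy-dependent Burgers system of \cite{MAS2} and the
Kaup--Boussinesq system. For $b_0=0$ the second one is the Ito system.
\end{example}

\begin{example}
The factor $h$ does occur. Write
$p_x+\lambda H=\lambda-u+\sum_{j\ge1}U_j\lambda^{-j}$ and impose $U_3=U_2^2/U_1$
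near a constant state with $U_1\ne0$. This is a dispersive constraint with $N=3$.
The chain is solved by $U_j=vr^{j-1}$, where
\[
u_t=u_{xx}+2uu_x-v_x,\qquad v_t=\bigl((r+u)v\bigr)_x,\qquad r_t=(r+u)r_x .
\]
The movable pole $r$ carries a wave without dispersion. This is a first-order
analogue of the systems of \cite{P2}. Constraints of this kind are covered by
Theorems \ref{disp}--\ref{main}, but we do not list them all.
\end{example}

\begin{remark}
The results concern the normalized hierarchy. They make no assertion about its
Schwarzian form, about constraints which are singular at every constant state, or
about constraints whose linearization contains no derivative at any constant
state.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{MAS1} L. Mart\'{\i}nez Alonso and A. B. Shabat, Energy-dependent
potentials revisited: a universal hierarchy of hydrodynamic type,
arXiv:nlin/0202008.

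\bibitem{MAS2} L. Mart\'{\i}nez Alonso and A. B. Shabat, Towards a theory of
differential constraints of a hydrodynamic hierarchy,
\emph{J. Nonlinear Math. Phys.} \textbf{10} (2003), 229--242.

\bibitem{AF} M. Antonowicz and A. P. Fordy, Factorisation of energy dependent
Schr\"odinger operators: Miura maps and modified systems,
\emph{Commun. Math. Phys.} \textbf{124} (1989), 465--486.

\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, Applications of
Nijenhuis geometry IV: multicomponent KdV and Camassa--Holm equations,
arXiv:2206.12942.

\bibitem{HSS} R. Hern\'andez Heredero, A. B. Shabat and V. V. Sokolov, A new class
of linearizable equations, arXiv:nlin/0301001.

\bibitem{P2} M. V. Pavlov, Integrable dispersive chains and energy dependent
Schr\"odinger operator, arXiv:1402.3836.

\bibitem{P1} M. V. Pavlov, Integrable hydrodynamic chains, arXiv:nlin/0301010.

\bibitem{MAS3} L. Mart\'{\i}nez Alonso and A. B. Shabat, Hydrodynamic reductions
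and solutions of a universal hierarchy, arXiv:nlin/0312043.

\bibitem{FNR} E. V. Ferapontov, V. S. Novikov and I. Roustemoglou, Higher-order
reductions of the Mikhalev system, arXiv:2310.20528.

\bibitem{GD} I. M. Gelfand and L. A. Dickey, Asymptotic behaviour of the resolvent
of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations,
\emph{Russian Math. Surveys} \textbf{30}:5 (1975), 77--113.

\bibitem{SW} J. A. Sanders and J. P. Wang, On the integrability of homogeneous
scalar evolution equations, \emph{J. Differential Equations} \textbf{147} (1998),
410--434.

\bibitem{MNW} A. V. Mikhailov, V. S. Novikov and J. P. Wang, Symbolic
representation and classification of integrable systems, arXiv:0712.1972.

\bibitem{ZS} V. E. Zakharov and E. I. Schulman, Degenerative dispersion laws,
motion invariants and kinetic equations, \emph{Physica D} \textbf{1} (1980),
192--202.

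\bibitem{AS} V. E. Adler and A. B. Shabat, Model equation of the theory of
solitons, \emph{Theoret. Math. Phys.} \textbf{153} (2007), 1373--1387.

\end{thebibliography}
\end{document}
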